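\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\refname}{Bibliography}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Chromatic numbers of spheres: a short proof of Prosanov's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prosanov proved that a sphere of radius $R>1/2$ in $\R^{n+1}$ can be colored with $(x(R)+o(1))^n$ colors without a monochromatic pair at distance 1, where $x(R)<3$ is an explicit function. We give a short proof whose only geometric ingredients are the triangle inequality and the measure of a cap. For $R>1$ it yields the smaller base $3-1/R^2$. The same bound follows for balls.
\end{abstract}

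\section{Introduction}

A coloring of a set $X\subseteq\R^n$ is \emph{proper} if no two points at distance 1 share a color. The \emph{chromatic number} $\chi(X)$ is the least number of colors in a proper coloring. For the whole space, the upper bound $(3+o(1))^n$ of Larman and Rogers~\cite{LR} stood for more than fifty years. It is now known that
$$(2+o(1))^n\le\chi(\R^n)\le\Big(\frac{3\sqrt3}{2}+o(1)\Big)^n.$$
The lower bound was obtained by Davies~\cite{Da1}. The upper bound was obtained by Hoffman~\cite{Ho}, and Davies~\cite{Da2} gave a simple probabilistic proof of it.

Our subject is the sphere $S^n_R\subset\R^{n+1}$ of fixed radius $R>1/2$ centered at the origin. Lov\'asz~\cite{Lo} confirmed a conjecture of Erd\H{o}s that $\chi(S^n_R)$ tends to infinity with $n$, and Raigorodskii~\cite{Ra} showed that the growth is exponential. In the other direction, the cap coverings of Rogers~\cite{Ro2} give $\chi(S^n_R)\le(2R+o(1))^n$. Prosanov~\cite{Pr} proved that
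\begin{equation}\label{pros}
\chi(S^n_R)\le(x(R)+o(1))^n,
\end{equation}
where
$$x(R)=\begin{cases}
\sqrt{5-\frac{2}{R^2}+4\sqrt{1-\frac{5R^2-1}{4R^4}}}, & R>\frac{\sqrt5}{2},\\[4pt]
2R, & \frac12<R\le\frac{\sqrt5}{2}.
\end{cases}$$
Recently Bikeev, Voronov and Raigorodskii~\cite{BVR} carried the construction of Davies over to the sphere. For $R>\sqrt3/2$ they lowered the base to $\frac{3\sqrt3}{2}\big(1-\frac1{4R^2}\big)$, which also gives a second proof of~(\ref{pros}).

The purpose of this paper is to prove (\ref{pros}) by a simpler argument than either of these. Put
$$y(R)=\begin{cases}
3-\frac1{R^2}, & R\ge1,\\[2pt]
2R, & \frac12\le R\le1.
\end{cases}$$

\begin{theorem}
Let $R>\frac12$ be fixed. Then $\chi(S^n_R)\le(y(R)+o(1))^n$. Moreover, $y(R)\le x(R)$, with strict inequality for $R>1$.
\end{theorem}

So Theorem 1 contains (\ref{pros}) for all radii. It is weaker than the bound of~\cite{BVR} for $R>\sqrt3/2$; what we gain is the simplicity of the proof.

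Prosanov also proved his bound for the closed ball $B^{n+1}_R$ bounded by $S^n_R$. We recover this result too.

\begin{theorem}
Let $R>\frac12$ be fixed. Then $\chi(B^{n+1}_R)\le(y(R)+o(1))^n$.
\end{theorem}

Section 2 explains the idea and its sources, and Section 3 fixes the notation. Theorems 1 and 2 are proved in Sections 4 and 5.

\section{Summary of the technique}

Like the earlier proofs, ours follows the plan of Larman and Rogers: find a large set that avoids the forbidden distance, and cover the sphere by sets of this kind.

In~\cite{Pr} the set consists of shrunken Voronoi cells. The gaps between them are estimated by spherical trigonometry, and the covering comes from a fractional covering of a hypergraph. In~\cite{BVR}, the closest work to ours, the set consists of random caps trimmed by hyperplanes. The probability that a point is trimmed away is bounded by solving an extremal problem in two variables and using the distribution of a planar projection of the sphere. The covering comes from a net and random rotations, and small radii are left to the theorem of Rogers.

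We also use random caps, but we take them \emph{in order}. Let $2\theta$ be the forbidden angle. Roughly speaking, we keep a point if the first center that falls within $3\theta$ of it falls within $\theta$ of it. By the triangle inequality the kept points avoid the angle $2\theta$. The probability of keeping a point is exactly the ratio of the measures of two caps, so nothing has to be optimized. All radii are treated at once, and for $R\ge 1$ the base is just $\sin3\theta/\sin\theta$.

This rule is borrowed from the theory of random partitions of metric spaces. Carving out balls in a random order goes back to~\cite{KMS}, \cite{CCGGP} and \cite{CKR}, and the same ratio of two balls appears in the work of Mendel and Naor~\cite[proof of Lemma 3.1]{MN}. For the covering we use the idea of Rogers~\cite{Ro1}, \cite{Ro2} of covering most of the space at random and then enlarging the sets slightly. We assume no result from any of these papers.

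\section{Preliminaries}

We work on the unit sphere $S^n$, $n\ge2$, with the angular distance $d$ and the uniform probability measure. For $\phi>0$ let
$$C(v,\phi)=\{w\in S^n: d(v,w)<\phi\},$$
and let $\Theta(\phi)$ be the measure of this open cap. We allow $\phi>\pi$, in which case the cap is the whole sphere. Write $s(\phi)=\sin(\min\{\phi,\pi/2\})$.

\begin{lemma}
For every fixed $\phi>0$ we have $\Theta(\phi)^{1/n}\to s(\phi)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We may assume that $\phi\le\pi$. Then
$$\Theta(\phi)=\int_0^\phi\sin^{n-1}t\,dt\Big/\int_0^\pi\sin^{n-1}t\,dt.$$
The $L^p$-norm of a continuous function on a segment tends to its maximum modulus as $p\to\infty$. Hence the $n$-th roots of the two integrals tend to $s(\phi)$ and $1$.
\end{proof}

Given $R\ge1/2$, define $\theta\in(0,\pi/2]$ by $\sin\theta=\frac1{2R}$. Two points of $S^n_R$ are at Euclidean distance 1 exactly when the angle between them is $2\theta$. We have $3\theta\le\pi/2$ if and only if $R\ge1$, and $\sin3\theta/\sin\theta=3-4\sin^2\theta$. Therefore
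\begin{equation}\label{base}
y(R)=\frac{s(3\theta)}{s(\theta)}.
\end{equation}

\section{Proof of Theorem 1}

The bound on $\chi(S^n_R)$ follows from the next statement by rescaling. Its proof occupies Subsections 4.1 and 4.2.

\begin{proposition}
Let $R\ge1/2$ and $c>y(R)$. There is $\e>0$ such that, for all large $n$, the sphere $S^n$ can be colored with at most $c^n$ colors so that no two points of one color have angular distance in $[2\theta-2\e,\,2\theta+2\e]$.
\end{proposition}

\subsection{A random set avoiding the forbidden angle}

Put $a=\theta-2\e$ and $b=3\theta+2\e$. By (\ref{base}) and continuity, we can fix $\e\in(0,\theta/2)$ so small that $s(b)/s(a)<c$.

Let $p_1,p_2,\ldots$ be independent uniform random points of $S^n$. Define
$$\psi_i=C(p_i,a)\setminus\bigcup_{j<i}C(p_j,b),\qquad \Psi=\bigcup_{i\ge1}\psi_i.$$
Take $v\in\psi_j$ and $w\in\psi_i$ with $j\le i$. If $j=i$, then $d(v,w)<2a$. If $j<i$, then $d(v,w)\ge d(w,p_j)-d(v,p_j)>b-a$. Thus
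\begin{equation}\label{gap}
d(v,w)\notin[2\theta-4\e,\,2\theta+4\e]\qquad\text{for all }v,w\in\Psi.
\end{equation}

A fixed point $v$ lies in $\psi_i$ exactly when $p_1,\ldots,p_{i-1}$ miss $C(v,b)$ and $p_i$ hits $C(v,a)$. Since $a<b$, these events are disjoint for different $i$. So $v$ lies in $\Psi$ with probability
$$q=\sum_{i\ge1}(1-\Theta(b))^{i-1}\,\Theta(a)=\frac{\Theta(a)}{\Theta(b)}.$$

\subsection{Covering the sphere}

Let $k$ be the least integer greater than $q^{-1}\ln(1/\Theta(\e))$. By Lemma 1, $q^{-1/n}\to s(b)/s(a)<c$ and $\ln(1/\Theta(\e))=O(n)$. Hence $k\le c^n$ for large~$n$.

Take independent copies $\Psi_1,\ldots,\Psi_k$ of the random set $\Psi$. The condition $v\in\Psi$ is Borel in $(v,p_1,p_2,\ldots)$, so by Fubini's theorem the expected measure of the uncovered part of $S^n$ is
$$(1-q)^k\le e^{-qk}<\Theta(\e).$$
Fix an outcome in which the uncovered part has measure less than $\Theta(\e)$. This part contains no cap of radius $\e$. So for every $v\in S^n$ the cap $C(v,\e)$ meets some $\Psi_m$, and we take the least such $m$ as the color of $v$.

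Two points of color $m$ are each within $\e$ of a point of $\Psi_m$. By (\ref{gap}), their distance is not in $[2\theta-2\e,\,2\theta+2\e]$. This proves Proposition 1.\qed

\subsection{Comparison of the bases}

For $\frac12<R\le1$ we have $y(R)=x(R)$. For $1<R\le\frac{\sqrt5}2$ the AM--GM inequality gives $R+R+R^{-2}>3$, that is, $x(R)>y(R)$.

For $R>\frac{\sqrt5}2$ put $u=R^{-2}\in(0,\frac45)$. Then
$$x(R)=\sqrt{5-2u+2\sqrt{(4-u)(1-u)}}=\sqrt{4-u}+\sqrt{1-u}.$$
The right side is concave in $u$. It equals $3$ at $u=0$ and $\sqrt5>3-\frac45$ at $u=\frac45$, so in between it exceeds $3-u=y(R)$. Theorem 1 is proved.\qed

\section{Proof of Theorem 2}

As in~\cite{Pr}, we split the ball into thin shells. Fix $c>y(R)$ and consider any $r\in[1/2,R]$. Since $y$ is increasing, Proposition 1 applies to $r$ and $c$. Let $\theta$ and $\e$ be the corresponding numbers, and give each nonzero $z\in\R^{n+1}$ the color of $z/|z|$.

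If $z,z'$ are nonzero and $|z-z'|=1$, then the cosine of the angle between them is
$$\frac{|z|^2+|z'|^2-1}{2|z||z'|}.$$
For $|z|=|z'|=r$ this expression equals $\cos2\theta$. By continuity there is $\delta_r\in(0,r)$, independent of $n$, such that the angle is within $2\e$ of $2\theta$ whenever $|z|$ and $|z'|$ lie in $I_r=(r-\delta_r,r+\delta_r)$. Hence for large $n$ the shell $\{z:|z|\in I_r\}$ is properly colored with at most $c^n$ colors.

By compactness, finitely many intervals $I_r$ cover $[1/2,R]$, and their number $N$ does not depend on $n$. Use disjoint sets of colors for these $N$ shells, and one more color for the open ball of radius $1/2$. Then $\chi(B^{n+1}_R)\le Nc^n+1$ for large $n$. Since $c>y(R)$ was arbitrary, the theorem follows.\qed

\end{document}
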